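\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Limits of tangents as metric invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that having a single limit of tangent spaces is an invariant of a complex analytic germ under bi-Lipschitz, and even quasisymmetric, homeomorphisms, in every dimension and codimension. The exceptional cones of codimension at most two and their multiplicities are invariant too. In dimension at most three this gives the whole aur\'eole, the family of cones dual to the limits of tangents.
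\end{abstract}

\maketitle

\section{Introduction}

\noindent
L\^e and Teissier \cite{LT88} proved that the set $\Lambda$ of limits of tangent hyperplanes of a complex analytic germ $X$ is dual to a finite family of cones, the \emph{aur\'eole} of $X$. It consists of the components of the tangent cone and of some smaller \emph{exceptional} cones. Ara\'ujo and Neto \cite{AN} computed $\Lambda$ for quasi-ordinary hypersurfaces. They asked whether the topology of an arbitrary hypersurface determines $\Lambda$ when the tangent cone is a hyperplane, and whether it decides if $\Lambda$ is \emph{trivial}, that is, a point. Triviality is the generic position condition of $\mathcal D$-module theory for the conormal of $X$.

\noindent
Topology is too coarse for the first question (Remark \ref{topology}). According to the recent preprint \cite{OAI}, it does not even determine the multiplicity. The distance induced from the ambient space carries more information. Its bi-Lipschitz class determines the tangent cone \cite{Sa16} and the multiplicities of the components of that cone \cite{FS}. It determines the multiplicity of a surface \cite{BFS}, but not that of a threefold \cite{BFSV}; see \cite{Sa26} for ambient equivalence in $\C^4$. Neumann and Pichon \cite{NP} recovered from it the geometry of the polar curves of a normal surface. We know of no general result on exceptional cones in dimension greater than two.

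\noindent
We prove the following for reduced equidimensional germs of any codimension, with arbitrary singular locus. Invariance is meant under quasisymmetric homeomorphisms, which need not be subanalytic or extend to the ambient space.
\begin{enumerate}
\item In every dimension, the cones of the aur\'eole of codimension at most two are invariant, with their multiplicities (Theorem \ref{main}). Up to dimension three this is the whole aur\'eole (Corollary \ref{three}).
\item If the aur\'eoles of one germ and of its neighbouring points consist of linear spaces, the whole aur\'eole and all polar multiplicities are invariant, in every dimension (Theorem \ref{linear}). In particular, the triviality of the limits of tangents is invariant (Corollary \ref{trivial}).
\item The multiplicity, the polar multiplicities and the Euler obstruction are invariant among germs of any dimension whose limits of tangent spaces depend on at most one parameter (Theorem \ref{one}). This fails for two parameters (Remark \ref{sharp}).
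\end{enumerate}
Thus the metric form of the second question of \cite{AN} has a positive answer in full generality. So does the metric form of the first, for the aur\'eole, up to dimension three and without any hypothesis on the tangent cone. We do not settle the second question for arbitrary ambient homeomorphisms, and we do not know whether (1) extends to codimension three.

\noindent
The proof alternates between two objects. The Euler obstruction in codimension $k$, on the variety and on the larger cones of its aur\'eole, determines the aur\'eole in codimension $k$. If the polar multiplicities of these cones can be recovered, they determine the Euler obstruction in codimension $k+1$.

\medskip

\noindent
A \emph{variety} $X$ will be a reduced closed analytic subset, of pure dimension $d$, of an open subset of $\C^N$, with $1\le d<N$. It carries the Euclidean distance of $\C^N$. Cones are algebraic and have vertex $0$.

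\begin{definition}[\cite{TV}]
A homeomorphism $\varphi:X\to X'$ is \emph{quasisymmetric} if there is an increasing homeomorphism $\eta$ of $[0,\infty)$ such that
\[
|a-b|\le t\,|a-c|\quad\Longrightarrow\quad |\varphi(a)-\varphi(b)|\le\eta(t)\,|\varphi(a)-\varphi(c)|
\]
for all $a,b,c\in X$ and $t\geq0$.
\end{definition}

\noindent
Inverses and restrictions of quasisymmetric maps are quasisymmetric. Bi-Lipschitz maps are quasisymmetric, and so are germs of quasiconformal maps of $\C^N$.

\noindent
Let $T^*_X$ be the closure in $X\times(\C^N)^*$ of the conormal bundle of the smooth part of $X$. Its projectivized fibre $\Lambda(X,x)$ over $x$ is the \emph{set of limits of tangents} at $x$. Let $C_xX$ be the tangent cone and set $X_t=(X-x)/t$. As $t\to0$, the cycles $[T^*_{X_t}]$ specialize to the normal cone in $T^*_X$ of the fibre over $x$. This cycle has the form
\[
\sum_V n_V[T^*_V],\qquad n_V>0,
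\]
where $V$ runs over a finite family of irreducible cones $\{0\}\ne V\subset C_xX$. This family is the aur\'eole of $(X,x)$, and $n_V$ is the \emph{multiplicity} of $V$ in it. The aur\'eole contains the components of $C_xX$. We set $\codim V=d-\dim V$ and write $V^\vee$ for the projective dual of $V$.

\noindent
For $0\le k<d$, let $m_k(X,x)$ be the multiplicity at $x$ of the generic polar variety of codimension $k$. Thus $m_0$ is the multiplicity of $X$. For a cone we write $m_k(V)=m_k(V,0)$, and we set $m_k=0$ for $k<0$. Then
\begin{equation}\label{dual}
\Lambda(X,x)=\bigcup_VV^\vee,\qquad m_k(X,x)=\sum_Vn_V\,m_{k-\codim V}(V).
\end{equation}
The second formula expresses that the $m_k$ are the bidegrees of the normal cone above. See \cite{LT88} and \cite{GT} for these facts. By \cite{LT81}, the local Euler obstruction is
\begin{equation}\label{euler}
\Eu_X(x)=\sum_{k=0}^{d-1}(-1)^km_k(X,x).
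\end{equation}

\noindent
For a closed analytic subset $S$ of $X$ and $y\in C_xX$, set
\[
\Sp_x(1_S)(y)=\chi\bigl(S_t\cap B(y,\varepsilon)\bigr),\qquad 0<t\ll\varepsilon\ll1.
\]
This is the Euler characteristic of the Milnor fibre at $(y,0)$ of the deformation of $S$ to its tangent cone. It extends linearly to Verdier's specialization $\Sp_x$, from constructible functions on $X$ to constructible functions on $C_xX$ \cite{Ve}. Specialization commutes with taking characteristic cycles, by Sabbah \cite[\S4]{Sab}. Here this says that
\begin{equation}\label{sabbah}
\Sp_x(\Eu_X)=\sum_V(-1)^{\codim V}n_V\Eu_V .
\end{equation}

\noindent
We need two topological results. A homeomorphism of analytic sets, or of germs, maps irreducible components onto irreducible components \cite[Lemma A.8]{GL}. It therefore lifts to the normalizations, whose points are the local branches. A cone that is a topological manifold is a linear space (Prill's theorem \cite{Pr}).

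\begin{definition}
We set $\delta(X,x)=\dim\Lambda(X,x)-(N-d-1)$. For a cone $V$ we set $\delta(V)=\delta(V,0)$.
\end{definition}

\noindent
For a hypersurface, $\delta=\dim\Lambda$. In general $\Lambda(X,x)$ is the union of the $(N-d-1)$-dimensional projective spaces dual to the limits of tangent spaces. Hence $\delta(X,x)$ is at most the dimension of the set of these limits, and it vanishes if and only if that set is finite.

\section{Invariance of the limits of tangents}

\noindent
Throughout, $\varphi:X\to X'$ is a quasisymmetric homeomorphism between varieties of dimension $d$, and $x'=\varphi(x)$. The two ambient dimensions may differ.

\begin{remark}\label{delta}
For an irreducible cone $V$ we have $\Lambda(V,0)=V^\vee$ and $\delta(V,y)\le\delta(V)$ for all $y\in V$. If $\delta(V)=0$, then $V^\vee$ contains a linear space of its own dimension. So $\delta(V)=0$ if and only if $V$ is linear. By (\ref{dual}),
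\begin{equation}\label{max}
\delta(X,x)=\max_V\,\bigl(\codim V+\delta(V)\bigr),
\end{equation}
where $V$ runs over the aur\'eole of $(X,x)$.

\noindent
The projectivization of $T^*_X$ is proper over $X$, so $\Sigma_k(X)=\{x:\delta(X,x)\ge k\}$ is a closed analytic set. For $k\ge1$ it lies in the singular locus, over which that projectivization has dimension at most $N-2$. Therefore
\begin{equation}\label{sigma}
\dim\Sigma_k(X)<d-k,\qquad k\ge1 .
\end{equation}
In particular $\delta(X,x)\le d-1$.
\end{remark}

\noindent
The next lemma is the usual compactness argument for quasisymmetric maps \cite{TV}. Its bi-Lipschitz case is due to Sampaio \cite{Sa16}.

\begin{lemma}\label{tangent}
There are sequences $r_\nu,r'_\nu\to0$ of positive numbers and a quasisymmetric homeomorphism $\Phi:(C_xX,0)\to (C_{x'}X',0)$ with the following properties. The maps
\[
\varphi_\nu:X_{r_\nu}\to X'_{r'_\nu},\qquad \varphi_\nu(y)=\frac{\varphi(x+r_\nu y)-x'}{r'_\nu},
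\]
and their inverses are uniformly equicontinuous on bounded sets, and $\varphi_\nu(y_\nu)\to\Phi(y)$ whenever $y_\nu\to y$. If $S\subset X$ and $S'=\varphi(S)$ are closed analytic sets, then $\Phi(C_xS)=C_{x'}S'$.
\end{lemma}

\begin{proof}
Choose $a_\nu\in X\setminus\{x\}$ tending to $x$. Set $r_\nu=|a_\nu-x|$ and $r'_\nu=|\varphi(a_\nu)-x'|$. Each $\varphi_\nu$ is quasisymmetric with the same function $\eta$. It fixes $0$ and maps the unit vector $e_\nu=(a_\nu-x)/r_\nu$ to a unit vector. If $|y|\le R$, then $|\varphi_\nu(y)|\le\eta(R)$. One of the points $0,e_\nu$ is at distance at least $1/2$ from $y$. Hence, for every $z$,
\[
|\varphi_\nu(y)-\varphi_\nu(z)|\le(1+\eta(R))\,\eta(2|y-z|).
\]
Estimates of the same form hold for the inverses.

\noindent
For an analytic set $S$, the sets $S_r$ converge to $C_xS$ on bounded sets as $r\to0$. Pass to a subsequence along which the graphs of the $\varphi_\nu$ converge in the same sense. By the estimates, the limit is the graph of a homeomorphism $\Phi:C_xX\to C_{x'}X'$. The quasisymmetry inequality and the equalities $\varphi_\nu(S_{r_\nu})=S'_{r'_\nu}$ pass to the limit.
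\end{proof}

\noindent
We call $\Phi$ a \emph{tangent map} of $\varphi$ at $x$. We say that $\Phi$ \emph{matches the aur\'eoles in codimension $k$} if $V\mapsto\Phi(V)$ is a bijection between their cones of codimension $k$ and $n_{\Phi(V)}=n_V$.

\noindent
A homeomorphism need not take analytic subsets to analytic subsets, so we must allow small exceptional sets on both sides. Let $\psi:Y\to Y'$ be a homeomorphism of varieties, and let $\alpha,\alpha'$ be constructible functions on $Y,Y'$. We write
\[
\alpha\sim_e\alpha'
\]
if there are closed analytic sets $A\subset Y$ and $A'\subset Y'$ of dimension less than $e$ such that $\alpha=\alpha'\circ\psi$ outside $A\cup\psi^{-1}(A')$. The map $\psi$ will be clear from the context. Supports are understood to be closed.

\begin{lemma}\label{matching}
Assume that $\alpha\sim_e\alpha'$, with $e\ge0$.
\begin{enumerate}
\item If both supports have dimension at most $e$, then $\psi$ maps the $e$-dimensional components of the first onto those of the second, and the generic values of $\alpha$ and $\alpha'$ on corresponding components agree.
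\item In general there are locally finite decompositions
\[
\alpha=\sum_ia_i1_{S_i}+\gamma,\qquad \alpha'=\sum_ia_i1_{\psi(S_i)}+\gamma',
\]
where $S_i$ and $\psi(S_i)$ are closed analytic sets and the supports of $\gamma,\gamma'$ have dimension less than $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\ne0$, let $T_a$ be the union of the $e$-dimensional components of the support of $\alpha$ on which the generic value is $a$. Define $T'_a$ likewise. After enlarging $A$ and $A'$, we have $T_a=\{\alpha=a\}$ outside $A$ and $T'_a=\{\alpha'=a\}$ outside $A'$. The closed sets $A$ and $\psi^{-1}(A')$ have topological dimension less than $2e$. So the complement of their union is dense in $T_a$. This dense subset of $T_a$ is mapped into $T'_a$, whence $\psi(T_a)\subset T'_a$. By symmetry $\psi(T_a)=T'_a$, and the irreducible components correspond.

\noindent
(2) Apply (1) with $\dim Y,\dim Y-1,\dots,e$ in turn in place of $e$. At each step subtract the characteristic functions of the components found, multiplied by their generic values.
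\end{proof}

\noindent
The next proof uses a comparison of nested balls, a classical device which also appears in \cite{NP}.

\begin{lemma}\label{special}
Let $\alpha,\alpha'$ be constructible functions on $X,X'$. If $\alpha\sim_e\alpha'$ under $\varphi$, with $e\geq 0$, then $\Sp_x\alpha\sim_e\Sp_{x'}\alpha'$ under every tangent map $\Phi$.
\end{lemma}

\begin{proof}
The specialization of a function supported on an analytic set $A$ is supported on $C_xA$, and $\dim C_xA\le\dim A$. By Lemma \ref{matching}(2), it is therefore enough to prove that
\[
\Sp_x(1_S)=\Sp_{x'}(1_{S'})\circ\Phi
\]
when $S$ and $S'=\varphi(S)$ are closed analytic sets. Both sides vanish outside $C_xS$. For $y\in C_xS$, set
\[
F_\nu(\varepsilon)=S_{r_\nu}\cap B(y,\varepsilon),\qquad F'_\nu(\varepsilon)=S'_{r'_\nu}\cap B(\Phi(y),\varepsilon).
\]
Milnor fibres do not depend on the small ball used to define them. Precisely, there is $\varepsilon_0>0$ such that, for fixed $0<\varepsilon<\tilde\varepsilon\le\varepsilon_0$ and all large $\nu$, the inclusion $F_\nu(\varepsilon)\subset F_\nu(\tilde\varepsilon)$ is a homotopy equivalence between spaces of Euler characteristic $\Sp_x(1_S)(y)$. We choose $\varepsilon_0$ so that the corresponding statement holds for $F'_\nu$.

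\noindent
By Lemma \ref{tangent} we can choose successively $\varepsilon_0>\varepsilon_1>\varepsilon_2>\varepsilon_3>0$ so that for all large $\nu$ there are maps
\[
F_\nu(\varepsilon_3)\xrightarrow{\ \varphi_\nu\ }F'_\nu(\varepsilon_2)\xrightarrow{\ \varphi_\nu^{-1}\ }F_\nu(\varepsilon_1)\xrightarrow{\ \varphi_\nu\ }F'_\nu(\varepsilon_0).
\]
The composite of two consecutive arrows is an inclusion, hence an isomorphism in homology. So the middle arrow is both surjective and injective in homology, and the two Euler characteristics agree.
\end{proof}

\begin{lemma}\label{step}
Let $0\le k<d$ and let $\Phi$ be a tangent map at $x$. Assume that
\begin{enumerate}
\item $\Eu_X\sim_{d-k}\Eu_{X'}$;
\item $\Phi$ matches the aur\'eoles in all codimensions less than $k$;
\item $\Eu_V\sim_{d-k}\Eu_{\Phi(V)}$ for each cone $V$ of the aur\'eole with $\codim V<k$.
\end{enumerate}
Then $\Phi$ matches the aur\'eoles in codimension $k$.
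\end{lemma}

\begin{proof}
By Lemma \ref{special}, $\Sp_x(\Eu_X)\sim_{d-k}\Sp_{x'}(\Eu_{X'})$. Expand both sides by (\ref{sabbah}) and subtract the terms of codimension less than $k$, using (2) and (3). We obtain
\[
\sum_{\codim V\ge k}(-1)^{\codim V}n_V\Eu_V\ \sim_{d-k}\sum_{\codim V'\ge k}(-1)^{\codim V'}n_{V'}\Eu_{V'}.
\]
The generic value of the left side on a cone $V$ of codimension $k$ is $(-1)^kn_V\ne0$, and similarly on the right. Lemma \ref{matching}(1) applies.
\end{proof}

\noindent
Let $\kappa_X(x)$ be $m_0(X,x)$ minus the number of branches of $X$ at $x$. This is a constructible function supported on the singular locus. We call the $(d-1)$-dimensional components of its support the \emph{cuspidal divisors} of $X$. The \emph{weight} of such a divisor is the generic value of $\kappa_X$ on it.

\begin{theorem}\label{codimone}
Every tangent map of $\varphi$ matches the aur\'eoles in codimensions $0$ and $1$. Moreover $\Eu_X\sim_{d-1}\Eu_{X'}$, and $\varphi$ maps the cuspidal divisors of $X$ onto those of $X'$, preserving their weights.
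\end{theorem}

\begin{proof}
The Euler obstruction equals $1$ at smooth points. So Lemma \ref{step} applies with $k=0$. (For bi-Lipschitz maps this case is in \cite{FS}.)

\noindent
Let $x$ lie outside $\Sigma_1(X)\cup\varphi^{-1}(\Sigma_1(X'))$. By (\ref{max}), the aur\'eoles at $x$ and $x'$ consist of linear spaces of dimension $d$. By (\ref{dual}), (\ref{euler}) and the case $k=0$,
\[
\Eu_X(x)=m_0(X,x)=\sum_Vn_V=m_0(X',x')=\Eu_{X'}(x').
\]
The numbers of branches also agree. By (\ref{sigma}), $\Eu_X\sim_{d-1}\Eu_{X'}$ and $\kappa_X\sim_{d-1}\kappa_{X'}$. Lemma \ref{matching}(1) gives the assertion on cuspidal divisors.

\noindent
What we have proved holds for every quasisymmetric homeomorphism of varieties. In particular it holds for $\Phi:V\to\Phi(V)$, where $V$ is a component of $C_xX$. Hence Lemma \ref{step} applies with $k=1$ if $d\ge2$. If $d=1$ there are no cones of codimension one.
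\end{proof}

\noindent
To go further we must recover the polar multiplicities of the cones with $\delta=1$. We use the classical description of developable varieties and the Pl\"ucker formulas \cite[Chapter 2, \S4]{GH}. The idea of reading the degree of a curve from torsion in the homology of its punctured cone comes from \cite{BFS}.

\begin{theorem}\label{cones}
Let $\Phi:(V,0)\to(V',0)$ be a quasisymmetric homeomorphism of irreducible cones with $\delta(V),\delta(V')\le1$. Then $m_k(V)=m_k(V')$ for all $k$.
\end{theorem}

\begin{proof}
If one cone is linear, so is the other, by Prill's theorem. Assume that $\delta(V)=\delta(V')=1$, and set $e=\dim V$.

\smallskip\noindent
Step 1: \emph{$V$ is developable.}
We have $\dim V^\vee=N-e$. By projective duality, a generic $H\in V^\vee$ has as contact locus with $V$ a linear space of dimension $e-1$. A smooth point $z$ lies on only finitely many $(e-1)$-dimensional linear subspaces of $V$. Indeed, infinitely many would sweep out an $e$-dimensional subset of $V\cap T_zV$, and $V$ would be linear. Hence, for generic $z$, a dense set of hyperplanes $H\supset T_zV$ have the same contact locus. The tangent space is constant along this locus, which is thus the closure of the fibre of the Gauss map through $z$.

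\noindent
The image of the Gauss map is therefore a curve. Let $C$ be its smooth projective model, of genus $g$. The fibres of the Gauss map and the tangent spaces define subbundles $E\subset T$ of $C\times\C^N$, of ranks $e-1$ and $e$. The cone $V$ is the union of the spaces $E(s)$, $s\in C$, and derivatives of local sections of $E$ lie in $T$.

\noindent
Differentiation induces a nonzero map $E\to(T/E)\otimes K_C$. Its kernel is a subbundle of corank one, whose sections have their derivatives in $E$. If this subbundle is not constant, we repeat the construction with it. We obtain a chain of subbundles
\[
C\times L=E_{-1}\subset E_0\subset\dots\subset E_j=E\subset E_{j+1}=T,
\]
where $L$ is a linear space and the successive quotients are line bundles. Differentiation induces nonzero maps
\[
\sigma_i:E_i/E_{i-1}\to(E_{i+1}/E_i)\otimes K_C,\qquad 0\le i\le j.
\]
Let $\beta_i$ be the number of zeros of $\sigma_i$, counted with multiplicity, and set $d_i=-\deg E_i$. Taking degrees,
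\begin{equation}\label{plucker}
d_{-1}=0,\qquad d_{i+1}=2d_i-d_{i-1}+2g-2-\beta_i,\quad 0\le i\le j.
\end{equation}

\noindent
For $0\le i\le j$, let $V_i$ be the union of the spaces $E_i(s)$, and let $\pi_i:E_i\to V_i$ be the projection from the total space. The tangent space of $V_i$ at a generic point of a generic $E_i(s)$ is $E_{i+1}(s)$. The map from $C$ to a Grassmannian defined by $T$ is birational onto its image. The same is then true for each of $E_0,\dots,E_j$, since $T$ is obtained from each of them by differentiation. So $V_i$ is not linear and $\pi_i$ is birational.

\noindent
A vector that lies in every $E_i(s)$ is a section with zero derivative. It therefore lies in $E_{i-1}$, and finally in $L$. So the proper map $\pi_i$ is finite over $V_i\setminus L$, and it is the normalization there. Note that $L$ has codimension $i+2$ in $V_i$.

\noindent
A generic linear subspace of codimension $\operatorname{rank}E_i$ meets $E_i(s)$ nontrivially for exactly $d_i$ values of $s$. For $i=j$ this computes the degree of $V=V_j$. For $i=j+1$ it shows that the first polar variety of $V$ is a union of $d_{j+1}$ spaces $E(s)$. The higher polar varieties are empty because the Gauss image is a curve. Thus
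\begin{equation}\label{degrees}
m_0(V)=d_j,\qquad m_1(V)=d_{j+1},\qquad m_k(V)=0\quad(k\ge2).
\end{equation}

\smallskip\noindent
Step 2: \emph{the cuspidal divisors of $V_i$.}
Let $u$ be a local coordinate centred at $s\in C$. Write $E_i(u)$ as the graph of a linear map $A(u)$ from $E_i(s)$ to a complement, with $A(0)=0$. Then
\[
\pi_i(u,v)=(v,A(u)v),
\]
and $dA/du$ represents the composite of $\sigma_i$ with the projection $E_i\to E_i/E_{i-1}$ and the inclusion $E_{i+1}/E_i\subset\C^N/E_i$. Hence $\pi_i$ fails to be an immersion exactly on $E_{i-1}$ and on the fibres over the zeros of $\sigma_i$. It follows that the cuspidal divisors of $V_i$ are the nonlinear cone $V_{i-1}$, when $i\ge1$, and the linear spaces $E_i(s)$ with $\sigma_i(s)=0$.

\noindent
For generic $v_0\in E_i(s)$, the maximal ideal at $\pi_i(0,v_0)$ pulls back to $(v-v_0,u^b)$, where $b=\ord A=1+\ord_s\sigma_i$. The corresponding branch has multiplicity $b$. So it contributes $\ord_s\sigma_i$ to the weight of $E_i(s)$. Therefore \emph{the weights of the linear cuspidal divisors of $V_i$ add up to $\beta_i$}.

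\smallskip\noindent
Step 3: \emph{comparison.}
Use primes for the data attached to $V'$. By Theorem \ref{codimone}, $\Phi$ preserves cuspidal divisors and their weights. By Prill's theorem it preserves their linearity. So $\beta_j=\beta'_{j'}$, and either $j=j'=0$, or $j,j'\ge1$ and $\Phi(V_{j-1})=V'_{j'-1}$. Repeating the argument with the restrictions of $\Phi$, we find
\[
j=j',\qquad \Phi(V_i)=V'_i,\qquad \beta_i=\beta'_i\quad(0\le i\le j).
\]

\noindent
Set $l=\dim L=\dim V_0-2$. The normalization $\widetilde V_0$ of $V_0$ is the product of $L$ with the surface obtained from the line bundle $E_0/E_{-1}$ by contracting its zero section. This surface is a topological cone over the circle bundle $M$ of degree $-d_0$ on $C$. Hence
\[
H_{2l+2}(\widetilde V_0,\widetilde V_0\setminus\{0\};\Z)\cong H_1(M;\Z)\cong\Z^{2g}\oplus\Z/d_0\Z .
\]
Since $\Phi|_{V_0}$ lifts to the normalizations, $g=g'$ and $d_0=d'_0$. By (\ref{plucker}), $d_i=d'_i$ for all $i\le j+1$. The theorem follows from (\ref{degrees}).
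\end{proof}

\begin{theorem}\label{one}
Assume that $\delta(X,x)\le1$ and $\delta(X',x')\le1$. Then $m_k(X,x)=m_k(X',x')$ for all $k$, and $\Eu_X(x)=\Eu_{X'}(x')$.
\end{theorem}

\begin{proof}
By (\ref{max}), every cone $V$ of either aur\'eole has $\codim V\le1$ and $\delta(V)\le1$. By Theorem \ref{codimone}, a tangent map matches the whole aur\'eoles. By Theorem \ref{cones}, corresponding cones have the same polar multiplicities. We conclude by (\ref{dual}) and (\ref{euler}).
\end{proof}

\begin{theorem}\label{main}
Let $\varphi:X\to X'$ be a quasisymmetric homeomorphism between varieties of any dimension and codimension. Let $\Phi:C_xX\to C_{x'}X'$ be a tangent map. Then $V\mapsto\Phi(V)$ is a bijection between the cones of codimension at most two of the two aur\'eoles, and $n_{\Phi(V)}=n_V$.
\end{theorem}

\begin{proof}
By Theorem \ref{codimone} only codimension two remains, and we can assume $d\ge3$. Theorem \ref{one} applies at each point outside $\Sigma_2(X)\cup\varphi^{-1}(\Sigma_2(X'))$. By (\ref{sigma}),
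\begin{equation}\label{eutwo}
\Eu_X\sim_{d-2}\Eu_{X'}.
\end{equation}
This holds for every quasisymmetric homeomorphism of $d$-dimensional varieties.

\noindent
Let $V$ belong to the aur\'eole of $(X,x)$. If $\codim V=0$, apply (\ref{eutwo}) to $\Phi:V\to\Phi(V)$. If $\codim V=1$, apply Theorem \ref{codimone} to this map, whose source has dimension $d-1$. In both cases $\Eu_V\sim_{d-2}\Eu_{\Phi(V)}$. So Lemma \ref{step} applies with $k=2$.
\end{proof}

\begin{theorem}\label{linear}
Assume that one of the following holds:
\begin{enumerate}
\item the aur\'eole of $X$ at each point consists of linear spaces;
\item each cone $V$ of the aur\'eole of $X$ or of $X'$, at any point, has $\delta(V)\le1$.
\end{enumerate}
Then every tangent map of $\varphi$ matches the aur\'eoles in all codimensions. Moreover $m_k(X,x)=m_k(X',x')$ for all $x$ and $k$. In case \textup{(1)} the aur\'eoles of $X'$ also consist of linear spaces.
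\end{theorem}

\begin{proof}
Suppose that a tangent map $\Phi$ takes a cone $V$ of the aur\'eole of $(X,x)$ onto a cone of the aur\'eole of $(X',x')$. In case (1), $\Phi(V)$ is linear by Prill's theorem. So in both cases $\delta(V),\delta(\Phi(V))\le1$. By Remark \ref{delta}, Theorem \ref{one} applies to $\Phi|_V$ at every point. It gives
\begin{equation}\label{members}
\Eu_V=\Eu_{\Phi(V)}\circ\,\Phi,\qquad m_i(V)=m_i(\Phi(V))\ \text{ for all } i.
\end{equation}
We prove the following statements by induction on $k=0,\dots,d-1$:
\begin{enumerate}
\item[$(a_k)$] $\Eu_X\sim_{d-k}\Eu_{X'}$;
\item[$(b_k)$] every tangent map, at every point, matches the aur\'eoles in all codimensions at most $k$.
\end{enumerate}
We know $(a_0)$ and $(b_0)$. Assume $(b_k)$, with $k<d-1$, and let $x$ lie outside $\Sigma_{k+1}(X)\cup\varphi^{-1}(\Sigma_{k+1}(X'))$. By (\ref{max}), all the cones of the aur\'eoles at $x$ and $x'$ have codimension at most $k$, so they all correspond. By (\ref{members}), (\ref{dual}) and (\ref{euler}), $\Eu_X(x)=\Eu_{X'}(x')$. With (\ref{sigma}) this proves $(a_{k+1})$. Lemma \ref{step} and (\ref{members}) then give $(b_{k+1})$.

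\noindent
Statement $(b_{d-1})$ is the first assertion. The equality of the polar multiplicities follows from it, (\ref{members}) and (\ref{dual}).
\end{proof}

\begin{remark}
Hypothesis (1) places no bound on $\dim\Lambda$. It holds for the quasi-ordinary hypersurface $y^c=x_1^{b_1}\cdots x_d^{b_d}$, with all $b_i>0$, whenever no partial sum of the $b_i$ equals $c$. Indeed, at each singular point there are coordinates in which the equation is $y^c=\prod_{i\in I}x_i^{b_i}$. The tangent cone is then a union of coordinate hyperplanes. The $d$-dimensional torus preserving the hypersurface preserves each cone of the aur\'eole, and its irreducible invariant subvarieties in these hyperplanes are coordinate subspaces. If the hypersurface is irreducible and $\sum b_i<c$, then $\dim\Lambda=d-1$ at the origin by \cite{AN}.
\end{remark}

\begin{remark}\label{sharp}
Theorem \ref{one} fails for $\delta=2$, by the examples of \cite{BFSV}. Embed $\mathbb P^1\times\mathbb P^1$ by $\mathcal O(a,b)$, with $a,b$ positive and coprime. The links of the resulting cones are all diffeomorphic to $S^2\times S^3$, so the cones are bi-Lipschitz equivalent. They have dimension three, so $\delta\le2$. Their multiplicity is $2ab$ and their Euler obstruction is $2+2(a-1)(b-1)$. This is also the reason why the induction of Theorem \ref{main} stops at codimension two.
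\end{remark}

\begin{remark}\label{topology}
Theorem \ref{main} has no analogue for ambient homeomorphisms, even when the tangent cone is a hyperplane. Let $Y_t$ be the Brian\c con--Speder surface defined by $f=z^5+ty^6z+y^7x+x^{15}$. For small $t$ these are isolated singularities of constant embedded topological type \cite{BS}, with tangent cone $\{z=0\}$.

\noindent
Give $x,y,z$ the weights $1,2,3$. Then $f_x,f_y,f_z$ have weights $14,13,12$. For $t\ne0$, Euler's identity shows that a common zero of $f,f_y,f_z$ has $x=0$, and is then the origin. By homogeneity $f_x=o(|f_y|+|f_z|)$ on $Y_t$, so $\Lambda(Y_t,0)$ lies in a line. On the other hand $\Lambda(Y_0,0)$ contains $dz$, the limit $dx$ along the $y$-axis, and the limit $dy$ along $\{z=y+x^2=0\}$. Thus $Y_0$ has at least two exceptional lines and $Y_t$ has at most one.
\end{remark}

\noindent
Let $(X,x)$ and $(X',x')$ be quasisymmetrically equivalent germs of varieties, for instance bi-Lipschitz equivalent ones.

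\begin{corollary}\label{trivial}
If $(X,x)$ has finitely many limits of tangent spaces, then $(X',x')$ has the same number of them, and the same multiplicity. In particular, a hypersurface germ equivalent to one with trivial set of limits of tangents also has trivial set of limits of tangents.
\end{corollary}

\begin{proof}
After shrinking $X$ we have $\Sigma_1(X)=\emptyset$. By (\ref{max}), all the aur\'eoles of $X$ consist of $d$-dimensional linear spaces. By Theorem \ref{linear}, the aur\'eole of $(X',x')$ consists of as many $d$-dimensional linear spaces as that of $(X,x)$, and the multiplicities agree. By (\ref{dual}), these spaces are exactly the limits of tangent spaces.
\end{proof}

\begin{corollary}\label{three}
If $d\le3$, or more generally if $\delta(X,x),\delta(X',x')\le2$, there is a quasisymmetric homeomorphism of the tangent cones that carries the whole aur\'eole of $(X,x)$ onto that of $(X',x')$ and preserves the multiplicities $n_V$.
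\end{corollary}

\begin{proof}
By (\ref{max}), all the cones have codimension at most two. Apply Theorem \ref{main}.
\end{proof}

\begin{corollary}
The number of exceptional tangents, the multiplicity of the generic polar curve and the Euler obstruction of a surface germ, normal or not, are quasisymmetric invariants.
\end{corollary}

\begin{proof}
Surfaces have $\delta\le1$. Apply Theorems \ref{codimone} and \ref{one}.
\end{proof}

\begin{corollary}
Assume that each cone $V$ of each aur\'eole of $X$ has $\delta(V)\le1$. Let $S$ be a complex submanifold of the singular locus such that the germs $(X,x)$, $x\in S$, are pairwise quasisymmetrically equivalent. Then the smooth part of $X$ satisfies Whitney's conditions along $S$.
\end{corollary}

\begin{proof}
By Theorem \ref{linear}, the polar multiplicities of $X$ are constant on $S$. By Teissier's theorem \cite[Chapter V]{Te}, this is equivalent to Whitney's conditions.
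\end{proof}

\end{document}
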